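\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\Id}{\mathsf{Id}}
\renewcommand{\SS}{\mathscr{S}}
\newcommand{\sub}{\mathscr{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{Lipschitz extension into $L_1$ is strictly easier than into Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naor proved that if Hilbert-valued Lipschitz functions extend from subsets of a metric space, then so do $L_1$-valued ones. We show that this implication is strict: there is a compact geodesic space with the Lipschitz extension property for $L_1$, but for no $L_p$ with $1<p<\infty$. This completes the comparison of the extension classes of the $L_p$ spaces. The converse fails only at the Lipschitz endpoint, as the $L_1$ property implies Hilbert-valued extension for every H\"older exponent below $1$. We also determine the constant in Ball's extension problem to within $25\%$: the optimal loss when extending $L_1$-valued Lipschitz functions from subsets of $\ell_2$ lies between $27/19$ and $\sqrt{\pi}$.
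\end{abstract}

\maketitle

\section{Introduction}

For a metric space $(\SS,d)$ and a Banach space $Z$, let $\ee(\SS;Z)$ be the infimal $K\in[1,\infty]$ such that every $1$-Lipschitz function from a subset of $\SS$ to $Z$ has a $K$-Lipschitz extension to $\SS$. Let $S(Z)$ be the class of all $\SS$ with $\ee(\SS;Z)<\infty$. Metric spaces are complete and separable, $L_p$ is the real space $L_p[0,1]$, and $|\cdot|$ is the Euclidean norm. The constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ are universal.

Using de-H\"oldering factorization, Naor~\cite[Corollary~7]{Nao26} proved that
\begin{equation}\label{eq:naor}
1\le p\le q<\infty\implies S(L_q)\subseteq S(L_p).
\end{equation}
With Kirszbraun's theorem this gives $\ee(\ell_2;L_1)<\infty$, answering a question of Ball~\cite{Bal92}. A second route is through metric Markov cotype $2$. Mendel and Naor announced that $L_1$ has this property (see the end of~\cite{Nao26}), and~\cite{OAI26} proves it for $\ell_1$ with constant $12\sqrt{21}$. That route applies to sources of Markov type $2$, which belong to $S(\ell_2)$ by~\cite{Bal92}.

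Thus both routes yield $L_1$-valued extension only where Hilbert-valued extension is available. For $1<p\le2$ this is unavoidable: $\ell_2$ is complemented in $L_p$, so~\eqref{eq:naor} gives $S(L_p)=S(\ell_2)$. For $p=1$, Hilbertian obstructions to extension were turned into $\ell_1$-valued ones in~\cite{FJS88,MM16}, with a loss that is logarithmic in the dimension. Our main result is that $S(L_1)$ is strictly larger than $S(\ell_2)$.

\begin{theorem}\label{thm:main}
There is a compact geodesic metric space $\SS$ with $\ee(\SS;L_1)<\infty$ and $\sup_n\ee(\SS;\ell_2^n)=\infty$.
\end{theorem}

Hence $\ee(\SS;Z)=\infty$ whenever $Z$ contains uniformly complemented copies of $\ell_2^n$, for instance when $Z$ is the trace class or $L_p$ with $1<p<\infty$. Also, $\SS$ fails Markov type $2$, and by~\cite[Proposition~5]{Nao26} the identity of $\ell_2$ has no de-H\"oldering factorization through $L_1$.

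\begin{corollary}\label{cor:all}
If $1\le p<q<\infty$, then the inclusion in~\eqref{eq:naor} is an equality if and only if $1<p<q\le2$.
\end{corollary}

Indeed, Theorem~\ref{thm:main} gives strictness when $p=1$. When $q>2$, strictness was known: by~\cite{Nao01}, the snowflake $(\ell_2,|\cdot-\cdot|^{2/q})$ belongs to $S(L_q)$ but not to $S(L_{\max\{p,2\}})$.

The gap between $S(L_1)$ and $S(\ell_2)$ disappears after an arbitrarily small amount of snowflaking.

\begin{theorem}\label{thm:snow}
Every metric space $(\SS,d)$ satisfies $\ee\big((\SS,d^\theta);\ell_2\big)\lesssim \ee(\SS;L_1)/\sqrt{1-\theta}$ for all $0<\theta<1$.
\end{theorem}

The extension theorems in~\cite{Nao26,OAI26} have unspecified universal constants. We obtain a nearly optimal one. The Markov type $2$ constant $M_2(\SS)$ is the infimal $M$ such that $\E\, d(g(X_t),g(X_0))^2\le M^2t\,\E\, d(g(X_1),g(X_0))^2$ for every stationary reversible Markov chain $(X_t)$ on a finite set, every map $g$ from that set to $\SS$, and every $t\in\mathbb N$. One has $M_2(\ell_2)=1$ by~\cite{Bal92}.

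\begin{theorem}\label{thm:const}
Every metric space $\SS$ with at least two points satisfies $\ee(\SS;L_1)\le\sqrt{\pi}\,M_2(\SS)$. Moreover,
$$
1.421\ldots=\frac{27}{19}\le \ee(\ell_2;L_1)\le\sqrt\pi=1.772\ldots
$$
\end{theorem}

We will reduce Theorem~\ref{thm:main} to a statement about linear operators, using the following notion.

\begin{definition}\label{def:tower}
A \emph{step} from $\R^d$ to $\R^{d'}$ consists of a finite-dimensional Euclidean space $H\ne\{0\}$, finitely many weights $w_i>0$, linear isometries $A_i:\R^{d'}\to\R^d$ and linear contractions $B_i:\R^{d'}\to H$, such that
\begin{equation}\label{eq:balance}
\sum_i w_iA_iA_i^*=\Id\qquad\text{and}\qquad\sum_i w_iB_iA_i^*=0.
\end{equation}
We equip $Y=\R^d\oplus H$ with the norm $\max\{|x|,|z|\}$, so $J_i=(A_i,B_i):\R^{d'}\to Y$ is isometric.

A \emph{tower} is a sequence of steps from $\R^{d_j}$ to $\R^{d_{j+1}}$, where $0\le j<n$. A \emph{lift} of an operator $T:\R^{d_0}\to Z$ is obtained as follows. Choose a linear extension $\widetilde T:Y\to Z$ of $T$ in the first step, then choose a linear extension of each $\widetilde TJ_i$ in the second step, and so on. The \emph{cost} of the lift is the largest norm of a chosen extension. Its \emph{outputs} are the resulting operators on $\R^{d_n}$. The tower is \emph{$C$-halving} if every contraction $T:\R^{d_0}\to L_1$ has a lift of cost at most $C$ all of whose outputs have norm at most $1/2$.
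\end{definition}

As we will see, \eqref{eq:balance} forces every lift of the identity of $\R^{d_0}$ to have an output of norm at least $1$. Operators into $L_1$ behave differently.

\begin{prop}\label{prop:halving}
There is a universal $C_0\ge1$ such that for every $k_0\in\mathbb N$ some $C_0$-halving tower ends at $\R^{k_0}$.
\end{prop}

The proof, in Section~\ref{sec:linear}, first makes an arbitrary operator almost rotation invariant, by a uniform version of the phenomenon that typical projections are Gaussian~\cite{DF84}. It then shrinks the error using quantum expanders, and shrinks the invariant part by a change of density.

\begin{prop}\label{prop:metric}
Suppose that a tower starting at $\R^{d_0}$ is a concatenation of $b$ towers, each of which is $C_0$-halving. Then there is a compact geodesic metric space $\SS_b$ with $\ee(\SS_b;L_1)\lesssim1$ and $\ee(\SS_b;\ell_2^{d_0})\gtrsim2^b$.
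\end{prop}

The proof, in Section~\ref{sec:metric}, realizes the steps at widely separated scales. Its upper bound uses $\ee(\ell_2;L_1)<\infty$ and Whitney-type gluing as in~\cite{LN05,Nao26}. Its lower bound uses linearization by averaging, which goes back to Lindenstrauss~\cite{Lin64}.

To deduce Theorem~\ref{thm:main}, apply Proposition~\ref{prop:halving} $b$ times, building the tower from its end, and so obtain $\SS_b$ for every $b$. Rescale $\SS_b$ to have diameter $2^{-b}$, and glue these spaces at a single point $o$. The resulting space $\SS$ is compact and geodesic, and it contains each rescaled $\SS_b$ isometrically. A $1$-Lipschitz $L_1$-valued function on a closed subset of $\SS$ extends to $o$ with constant $3$, by copying its value at a nearest point. It can then be extended to each $\SS_b$ separately. Thus $\ee(\SS;L_1)\lesssim1$.

\begin{remark}
We do not determine the exact value of $\ee(\ell_2;L_1)$. Nor do we decide whether the square is needed in the bound $\ee(\SS;L_1)\lesssim\ee(\SS;\ell_2)^2$ of~\cite{Nao26}.
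\end{remark}

\section{Proof of Proposition~\ref{prop:halving}}\label{sec:linear}

Lifts can be added, concatenated, and composed on the left with operators. The \emph{trivial} lift always extends by $\widetilde T(x,z)=Tx$. Its cost is at most $\|T\|$, and its outputs have the form $TA$ with $A$ isometric.

Let $\sigma_d$ be the uniform probability measure on $S^{d-1}$, and write $a_d=\int|\theta_1|\ud\sigma_d$, so that $\sqrt{2/\pi}\le a_d\sqrt d\le1$. Define an isometry $G_d:\R^d\to L_1(\sigma_d)$ by $G_dx(\theta)=\langle\theta,x\rangle/a_d$. Call $T:\R^d\to Z$ \emph{$c$-radial} if $T=UG_d$ for some $U:L_1(\sigma_d)\to Z$ with $\|U\|\le c$.

Let $A:\R^{d'}\to\R^d$ be isometric, put $\rho(\theta)=|A^*\theta|$, and let $\alpha\ge0$ be a bounded function of $\rho$. Then
\begin{equation}\label{eq:radial}
v\mapsto \alpha\cdot G_dAv\quad\text{is $c$-radial, with}\quad c=\frac{\int\alpha\rho\ud\sigma_d}{\int\rho\ud\sigma_d}.
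\end{equation}
Indeed, take $U\phi=(a_{d'}/a_d)\,\alpha\rho\,\phi(A^*\theta/\rho)$. The vector $A^*\theta/\rho$ has law $\sigma_{d'}$ and is independent of $\rho$, so $a_d=a_{d'}\int\rho\ud\sigma_d$ and $\|U\|=c$. In particular, trivial lifts preserve $c$-radiality.

We will use three kinds of steps.

\begin{lemma}\label{lem:random}
For every $0<\e<1$ there is $C(\e)$ with the following property. For every integer $k\ge C(\e)$ there is a step from some $\R^m$ to $\R^k$ in which every contraction $T:\R^m\to L_1$ has a lift of cost at most $C(\e)$ all of whose outputs have the form $T'+T''+T'''$, where
$$
T'\text{ is $2$-radial},\qquad \|T''\|\le3,\qquad \operatorname{rank}T''\le\e k,\qquad\|T'''\|\le\e.
$$
\end{lemma}

\begin{lemma}\label{lem:rank}
There is a universal $0<c_0<1$ with the following property. For every $n$ there is a step from $\C^{2n}$ to $\C^n$, viewed as real Euclidean spaces, in which every $\C$-linear contraction $T:\C^{2n}\to\C^s$ with $s\le n$ has a lift of cost $O(1)$ whose outputs are $\C$-linear and have norm at most $c_0$.
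\end{lemma}

\begin{lemma}\label{lem:radial}
For every $d\ge2$ there is a step from $\R^d$ to $\R^{d-1}$ in which every $c$-radial operator has a lift of cost at most $4c$ whose outputs are $c\sqrt{3d/(3d+1)}$-radial.
\end{lemma}

\begin{proof}[Deduction of Proposition~\ref{prop:halving} from Lemmas~\ref{lem:random}, \ref{lem:rank} and~\ref{lem:radial}]
Fix a universal $t\in\mathbb N$ with $3c_0^t\le1/8$, and put $\e=2^{-t-2}$. Choose an even $k_1>\max\{k_0,C(\e)\}$ such that $\prod_{d=k_0+1}^{k_1}\sqrt{3d/(3d+1)}\le1/16$, and put $k=2^tk_1$. The tower consists of the step of Lemma~\ref{lem:random}, then $t$ steps of Lemma~\ref{lem:rank} from $\R^k$ to $\R^{k_1}$, and then the steps of Lemma~\ref{lem:radial} down to $\R^{k_0}$.

We lift the three summands of each output of the first step separately. Lift $T'''$ trivially. Lift $T'$ trivially down to $\R^{k_1}$ and then by Lemma~\ref{lem:radial}; its outputs have norm at most $1/8$. Finally, $T''=T''\Pi$, where $\Pi$ is the orthogonal projection onto the complex span of $(\ker T'')^\perp$. That span has complex dimension at most $\e k\le k_1/2$. We can therefore lift $\Pi$ by $t$ applications of Lemma~\ref{lem:rank}, continue trivially, and compose with $T''$. These outputs have norm at most $3c_0^t\le1/8$. The sum of the three lifts has cost $O(1)$ and outputs of norm at most $1/2$.
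\end{proof}

The first two lemmas share the following construction. Take $L$ orthogonal decompositions of $\R^d$ into $d'$-dimensional subspaces. Let the $A_i$ be isometries onto all of the summands, and put $w_i=1/L$. Let $H=\bigoplus_i\R^{d'}$, with coordinate inclusions $e_i$, and define an isometry $\iota:\R^d\to H$ by $\iota x=L^{-1/2}(A_i^*x)_i$. Then $B_i=(\Id-\iota\iota^*)e_i$ satisfies~\eqref{eq:balance}. Suppose that operators $T_i$ satisfy
\begin{equation}\label{eq:frame}
\frac1L\sum_iT_iA_i^*=T,\qquad\text{and define}\qquad Rz=\sum_i(T_i-TA_i)z_i.
\end{equation}
Then $R\iota=0$. Hence $\widetilde T(x,z)=Tx+Rz$ is a lift of $T$ with outputs $T_i$ and cost at most $\|T\|+\|R\|$.

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Put $\eta=\e^4/1024$. Among the $1$-Lipschitz functions on $S^{k-1}$ with mean zero, fix a finite set $\mathcal F$ that is $\eta$-dense in the uniform norm. Extend each $\psi\in\mathcal F$ to $\R^k$ by $\psi(\tau)=\min_{v\in S^{k-1}}(\psi(v)+|\tau-v|)$, which is its largest $1$-Lipschitz extension.

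Let $k$ and $L$ be large in terms of $\eta$, with $L$ depending on nothing else. Let $s$ be large in terms of $\eta$ and $|\mathcal F|$, and let $m\ge(s/\eta)^2$ be a multiple of $k$. Choose $L$ independent Haar matrices in $SO(m)$, and let $A_1,\ldots,A_N$ be their consecutive blocks of $k$ columns, so $N=Lm/k$. Put $\tau_i(u)=\sqrt{m/k}\,A_i^*u$. Since $\frac1N\sum_i|\tau_i(u)|^2=|u|^2$, each function of the form
$$
\Psi(u)=\frac1N\sum_{i=1}^N\psi_i\big(\tau_i(u)\big),\qquad\psi_1,\ldots,\psi_N\in\mathcal F,
$$
is $1$-Lipschitz on $\R^m$. We claim that the following hold simultaneously with positive probability:
\begin{enumerate}
\item[(a)] $\frac1s\sum_{a=1}^s\Psi(u_a)\le3\eta$ for every such $\Psi$ and all orthonormal $u_1,\ldots,u_s$;
\item[(b)] $\big\|\frac1L\sum_{i\in\mathcal B}A_iA_i^*\big\|\le16\sqrt\eta$ whenever $|\mathcal B|\le\sqrt\eta N$.
\end{enumerate}
We use concentration on $SO(m)^L$~\cite[Theorem~5.17]{Mec19}: a function that is $\Lambda$-Lipschitz for the $\ell_2$-sum of the Hilbert--Schmidt metrics exceeds its mean by $t$ with probability at most $e^{-cmt^2/\Lambda^2}$, where $c>0$ is universal.

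For fixed $\Psi$ and $(u_a)$, the average in (a) is $(sL)^{-1/2}$-Lipschitz in the matrices, by Cauchy--Schwarz. The law of $\tau_i(u_a)$ is rotation invariant, so the mean of that average is at most $\E\big||\tau_1(u_1)|-1\big|\le\sqrt{2/k}\le\eta$. It therefore exceeds $2\eta$ with probability at most $e^{-c\eta^2msL}$. There are at most $|\mathcal F|^{Lm}$ functions $\Psi$, and the orthonormal $s$-tuples have an $\eta$-net of size at most $(3/\eta)^{ms}$ for the metric $\max_a|u_a-u_a'|$. A union bound gives (a) with probability greater than $1/2$.

For fixed $\mathcal B$ and a fixed unit vector $u$, the quantity $(\frac1L\sum_{i\in\mathcal B}|A_i^*u|^2)^{1/2}$ is $L^{-1/2}$-Lipschitz and has mean at most $\eta^{1/4}$. It exceeds $2\eta^{1/4}$ with probability at most $e^{-c\sqrt\eta mL}$. A union bound over the at most $2^{Lm/k}$ sets $\mathcal B$ and over a $\frac12$-net of $S^{m-1}$ of size at most $5^m$ gives (b) with probability greater than $1/2$. Fix matrices that satisfy (a) and (b).

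Write a contraction $T:\R^m\to L_1$ as $Tx(\omega)=\sqrt m\,h(\omega)\langle u(\omega),x\rangle$, with $h\ge0$ and $|u|=1$. Put $\mu=h\ud\omega$. Then
\begin{equation}\label{eq:spread}
\forall x\in S^{m-1},\qquad \int|\langle u,x\rangle|\ud\mu\le\frac1{\sqrt m}.
\end{equation}
Averaging over $x$ shows that the total mass of $\mu$ satisfies $\|\mu\|\le2$.

Given $\Psi$, take a maximal orthonormal family on which $\Psi>3\eta$, and let $P$ be the orthogonal projection onto its span. By (a) the family has fewer than $s$ members, so $\int|Pu|\ud\mu\le s/\sqrt m\le\eta$ by~\eqref{eq:spread}. By maximality, $\Psi\le3\eta$ on the unit sphere of $\ker P$, whence $\Psi(u)\le3\eta+2|Pu|$. Thus $\int\Psi(u)\ud\mu\le8\eta$.

Let $W_i$ be the transportation cost between the image of $\mu$ under $\tau_i\circ u$ and the measure $\|\mu\|\sigma_k$. By Kantorovich duality, $W_i$ is the supremum of $\int\psi(\tau_i(u))\ud\mu$ over the $1$-Lipschitz $\psi:\R^k\to\R$ that have mean zero on $S^{k-1}$. For each such $\psi$, the function $\psi-\eta$ is dominated on all of $\R^k$ by a member of $\mathcal F$. Hence $\frac1N\sum_iW_i\le10\eta$, and (b) applies to $\mathcal B=\{i:W_i>10\sqrt\eta\}$. Define
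$$
\Sigma=\frac1L\sum_{i\in\mathcal B}A_iA_i^*\qquad\text{and}\qquad T_i=\1_{\{i\notin\mathcal B\}}TA_i+T\Sigma A_i.
$$
Then~\eqref{eq:frame} holds with $\|R\|\le2\sqrt L$, and $\|T\Sigma A_i\|\le16\sqrt\eta\le\e/2$.

It remains to decompose $TA_i$ for $i\notin\mathcal B$. Disintegrating an optimal coupling gives probability measures $\kappa_\omega$ on $S^{k-1}$ with
$$
\int\kappa_\omega\ud\mu(\omega)=\|\mu\|\sigma_k\qquad\text{and}\qquad\iint|\tau_i(u(\omega))-\theta|\ud\kappa_\omega(\theta)\ud\mu(\omega)\le10\sqrt\eta.
$$
The operator $U\phi(\omega)=a_k\sqrt k\,h(\omega)\int\phi\ud\kappa_\omega$ has norm at most $2$, so $T'=UG_k$ is $2$-radial. The difference $D=TA_i-T'$ has norm at most $3$, and $Dv=\sqrt k\,h\langle\delta,v\rangle$ for a function $\delta$ with $\int|\delta|\ud\mu\le10\sqrt\eta$. Take a maximal orthonormal family $v_1,\ldots,v_r$ with $\|Dv_j\|>\e/2$, and let $Q$ be the orthogonal projection onto its span. Then $r\e/2\le\sum_j\|Dv_j\|\le10\sqrt{\eta kr}$, so $r\le\e k$. By maximality, $\|D(\Id-Q)\|\le\e/2$. Take $T''=DQ$ and $T'''=D(\Id-Q)+T\Sigma A_i$.
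\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
In this proof $\|\cdot\|_1$ and $\|\cdot\|_2$ are Schatten norms. We use the existence of quantum expanders (\cite{Has07}; for all $n$, see~\cite[Theorem~1.3]{Pis14}): there is a universal $N_0$ such that for every $n$ there are $n\times n$ unitaries $U_1,\ldots,U_{N_0}$ with $\|\frac1{N_0}\sum_jU_jXU_j^*\|_2\le\frac12\|X\|_2$ whenever $\tr X=0$. Consider the $L=N_0+2$ self-adjoint involutions
$$
\begin{pmatrix}\Id&0\\0&-\Id\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&U^*\\U&0\end{pmatrix},\quad U\in\{\Id,U_1,\ldots,U_{N_0}\}.
$$
Let the $A_i$ be $\C$-linear isometries onto their $2L$ eigenspaces, each of which has dimension $n$.

Suppose that $\|WXW-X\|_2\le\delta$ for each of these involutions $W$. Then the off-diagonal part of the block matrix $X$ has norm at most $\delta/2$, and $\|UX_{11}U^*-X_{22}\|_2\le\delta$ for each $U$ as above. Thus $\|U_jX_{11}U_j^*-X_{11}\|_2\le2\delta$ for all $j$. It follows that $X_{11}$ is within $4\delta$ of a scalar matrix, and $X$ is within $7\delta$ of one.

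Let $\varrho\ge0$ have trace $1$ and rank at most $n$. The squared distance from $\varrho^{1/2}$ to the scalar matrices is $1-(\tr\varrho^{1/2})^2/(2n)\ge1/2$. The Powers--St\o rmer inequality states that $\|X^{1/2}-Y^{1/2}\|_2^2\le\|X-Y\|_1$ for $X,Y\ge0$, so one of our involutions satisfies $\|W\varrho W-\varrho\|_1\ge1/98$. Its eigenprojections $P^\pm$ therefore satisfy $\gamma:=\|P^+\varrho P^-\|_1\ge1/400$.

Block rows obey $\|(X\ X')\|_1^2\ge\|X\|_1^2+\|X'\|_1^2$, by duality with the reverse inequality for the operator norm. Hence
$$
\|P^+\varrho\|_1+\|P^-\varrho\|_1\ge\sum_\pm\sqrt{(\tr P^\pm\varrho)^2+\gamma^2}\ge\sqrt{1+4\gamma^2}.
$$
For every other involution the corresponding sum is at least $1$. So $\frac1L\sum_i\|A_i^*\varrho\|_1\ge1/c_0$ for a universal $c_0<1$. Applying this to a multiple of $(QQ^*)^{1/2}$ gives
$$
\|Q\|_1\le\frac{c_0}L\sum_i\|A_i^*Q\|_1\qquad\text{for every $\C$-linear }Q:\C^s\to\C^{2n}.
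$$
Under trace duality, the left side is the support function of the set of contractions $\C^{2n}\to\C^s$. The right side is that of the compact convex set $\{\frac1L\sum_iT_iA_i^*:\max_i\|T_i\|\le c_0\}$. So the latter set contains $T$, and~\eqref{eq:frame} gives the lift, with $\|R\|\le2\sqrt{2L}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:radial}]
It suffices to lift $G_d$. For $\xi\in S^{d-1}$ let $A_\xi:\R^{d-1}\to\R^d$ be an isometry onto $\xi^\perp$, and put $\rho_\xi(\theta)=|A_\xi^*\theta|=\sqrt{1-\langle\theta,\xi\rangle^2}$. Since $\rho_\xi^2$ has a beta distribution, the moments $m_a=\int\rho_\xi^a\ud\sigma_d$ satisfy $m_{a+2}/m_a=(d+a-1)/(d+a)$. Define
$$
\alpha_\xi=\frac{m_2}{m_{2d+2}}\rho_\xi^{2d},\qquad\text{so that}\qquad0\le\alpha_\xi\le\Big(1+\frac1d\Big)^d<3.
$$
Let $H\subseteq L_2(\sigma_d)$ consist of the polynomials of degree at most $2d+1$. Then $B_\xi v(\theta)=\frac{\sqrt d}2(\alpha_\xi(\theta)-1)\langle\theta,A_\xi v\rangle$ defines a contraction into $H$.

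We have $\int A_\xi A_\xi^*\ud\sigma_d(\xi)=m_2\Id$. By symmetry, $\int\alpha_\xi(\theta)A_\xi A_\xi^*\theta\ud\sigma_d(\xi)$ is a multiple of $\theta$, and pairing with $\theta$ shows that it equals $m_2\theta$. Hence $\int B_\xi A_\xi^*\ud\sigma_d(\xi)=0$. By Carath\'eodory's theorem, finitely many $\xi$ with suitable weights satisfy~\eqref{eq:balance}.

The extension $\widetilde G(x,z)=G_dx+2z/(a_d\sqrt d)$ has norm at most $1+\sqrt{2\pi}<4$, and $\widetilde GJ_\xi=\alpha_\xi\cdot G_dA_\xi$. By~\eqref{eq:radial} and Cauchy--Schwarz, these outputs are $c$-radial with
\[
c^2=\frac{m_2^2}{m_1^2}\cdot\frac{m_{2d+1}^2}{m_{2d+2}^2}\le\frac{m_3}{m_1}\cdot\frac{m_{2d}}{m_{2d+2}}=\frac d{d+1}\cdot\frac{3d}{3d-1}\le\frac{3d}{3d+1}.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:metric}}\label{sec:metric}

Let $Y_j=\R^{d_j}\oplus H_j$, $0\le j<n$, be the spaces of the tower, and put $H_n=\{0\}$ and $Y_n=\R^{d_n}$. Set $\lambda_j=2^{-a}$ if step $j$ lies in the $(a+1)$st of the $b$ halving towers, and set $\lambda_n=2^{-b}$. Thus $\lambda_0=1$ and $\lambda_j/2\le\lambda_{j+1}\le\lambda_j$.

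Define norms $\nu_j$ on operators $T:Y_j\to L_1$ by $\nu_n(T)=\|T\|/\lambda_n$ and
$$
\nu_j(T)=\max\Big\{\frac{\|T\|}{\lambda_j},\ \max_i\ \inf\big\{\nu_{j+1}(T'):T'\text{ extends }TJ_i\text{ to }Y_{j+1}\big\}\Big\}.
$$
Lifting trivially to the end of the current halving tower, and using the halving property in each later one, shows that
\begin{equation}\label{eq:nu}
\|T\|/\lambda_j\le\nu_j(T)\le2C_0\|T\|/\lambda_j.
\end{equation}

Choose scales $1=s_0\gg\e_0\gg s_1\gg\e_1\gg\cdots\gg s_n>0$, each sufficiently small in terms of the tower and the preceding scales, and put $\e_n=0$. A \emph{cell} of level $j$ is a copy of
$$
X_j=\{(x,z)\in Y_j:|x|\le s_j,\ |z|\le\e_j\},\qquad\text{with the metric }\lambda_j\|\cdot-\cdot\|_{Y_j}.
$$
Its \emph{base} is the subset $\{z=0\}$. For $j<n$, fix a finite $s_{j+1}^2$-dense subset $\mathcal N_j$, in the norm of $Y_j$, of
$$
\Omega_j=\{(x,z):|x|\le s_j-\e_j,\ \e_j/2\le|z|\le3\e_j/4\}.
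$$

Start with one cell of level $0$, the root. To each cell of level $j<n$ attach one \emph{child} of level $j+1$ for every $y\in\mathcal N_j$ and every index $i$ of step $j$, by identifying the point $(v,0)$ of the child with the point $y+J_iv$ of its parent. Children may overlap along their bases. They are attached inside the part $\{|z|\ge\e_j/4\}$ of the parent.

Let $d$ be the largest pseudometric on the union that is dominated on each cell by the metric of that cell. Let $\SS_b$ be the associated metric space. It is a compact length space, hence geodesic. A function on the union is $K$-Lipschitz for $d$ if and only if it is $K$-Lipschitz on every cell. Lipschitz constants on a cell will always refer to the metric of that cell.

\begin{lemma}\label{lem:down}
Every $1$-Lipschitz function $f$ from the base of a cell $X$ to $L_1$ extends to the union of $X$ and its descendants so as to be $O(1)$-Lipschitz on each of these cells.
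\end{lemma}

\begin{proof}[Deduction of Proposition~\ref{prop:metric} from Lemma~\ref{lem:down}]
\emph{The upper bound.} Let $\sub\subseteq\SS_b$ be closed and nonempty, let $f:\sub\to L_1$ be $1$-Lipschitz, and write $\rho(p)=d(p,\sub)$. We claim that for every $r>0$ there are $O(1)$-Lipschitz functions $\Phi^r_X:X\to L_1$, one for each cell, which define a single function $\Phi^r$ on $\{\rho\le2r\}$ and satisfy
\begin{equation}\label{eq:approx}
\rho(p)\le2r\ \text{ and }\ c\in\sub\implies\|\Phi^r(p)-f(c)\|\lesssim r+d(p,c).
\end{equation}

Let $j$ be the largest index with $\lambda_j\e_j\ge r$, or $j=0$ if there is none. On $\mathcal U=\{\rho<5r\}$ let $f_0(p)$ be the value of $f$ at a nearest point of $\sub$, so $\|f_0(p)-f_0(q)\|\le d(p,q)+10r$. For a cell $X$ of level at most $j$, take a maximal $r$-separated subset of $X\cap\mathcal U$ in the metric of $X$. On it $f_0$ is $11$-Lipschitz. Now $X$ embeds into $\ell_2$ with distortion $\sqrt2$, and $\ee(\ell_2;L_1)<\infty$ by~\cite{Nao26} or Theorem~\ref{thm:const}. So there is an $O(1)$-Lipschitz $\Phi_X:X\to L_1$ with $\|\Phi_X-f_0\|\le Cr$ on $X\cap\mathcal U$, where $C$ is universal.

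Suppose that $X$ has level $l$ with $1\le l\le j$, and is attached to its parent $X'$ by $v\mapsto y+J_iv$. Add to $\Phi_X(v,z)$ the correction
$$
\Big(1-\frac{4\lambda_l|z|}r\Big)_+\,\mathsf R\big(\Phi_{X'}(y+J_iv)-\Phi_X(v,0)\big),
$$
where $\mathsf R$ is the $2$-Lipschitz radial retraction of $L_1$ onto its ball of radius $2Cr$. The correction is $O(1)$-Lipschitz and has size $O(r)$. It vanishes where the children of $X$ are attached, because $r\le\lambda_l\e_l$. Hence the corrected functions $\Phi_X^r$ agree at identified points of $\mathcal U$.

Extend them to all cells of level greater than $j$ by applying Lemma~\ref{lem:down} to each cell of level $j+1$. A point $p$ of such a deeper cell is joined to its ancestor of level $j$ by successively setting the $z$-coordinates to zero. This path has length at most $\sum_{l>j}\lambda_l\e_l\le2r$, so it ends in $\mathcal U$ if $\rho(p)\le2r$. This proves the claim.

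Let $(\chi_k)_{k\in\mathbb Z}$ be the piecewise linear partition of unity on $(0,\infty)$ with $\chi_k$ supported on $[2^{k-1},2^{k+1}]$. Put $F=f$ on $\sub$, and $F=\sum_k\chi_k(\rho)\Phi^{2^k}$ elsewhere. By~\eqref{eq:approx}, $\|F(p)-f(c)\|\lesssim d(p,c)$ for all $p\in\SS_b$ and $c\in\sub$.

Let $p,q$ lie in a cell $X$, at distance $\ell$ in its metric, and let $c\in\sub$ be nearest to $p$. If $\ell\ge\rho(p)/4$, then $\|F(p)-F(q)\|\lesssim d(p,c)+d(q,c)\lesssim\ell$. Otherwise, write
$$
F(p)-F(q)=\sum_k\chi_k(\rho(p))\big(\Phi_X^{2^k}(p)-\Phi_X^{2^k}(q)\big)+\sum_k\big(\chi_k(\rho(p))-\chi_k(\rho(q))\big)\big(\Phi_X^{2^k}(q)-f(c)\big).
$$
The first sum is $O(\ell)$. The second has $O(1)$ nonzero terms, all with $2^k\asymp\rho(p)$, and each of them is $O(\ell/\rho(p))\cdot O(\rho(p))$. Thus $F$ is $O(1)$-Lipschitz, and $\ee(\SS_b;L_1)\lesssim1$.

\smallskip
\emph{The lower bound.} Define $f(x,0)=x\in\R^{d_0}$ on the base of the root. Applying Lemma~\ref{lem:down} to the functions $\langle x,e\rangle\1$, with $|e|=1$, shows that $f$ is $O(1)$-Lipschitz for $d$. Let $F:\SS_b\to\R^{d_0}$ be a $K$-Lipschitz extension of $f$. We will show that $K\ge2^{b-1}$, so we may assume that $K\le2^b$. The constants in $O_*(\cdot)$ below depend only on the tower.

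For a Lipschitz function $g$ on the ball of radius $s$ in $\R^d$, the divergence theorem shows that its mean derivative is
\begin{equation}\label{eq:div}
\frac ds\int g(s\theta)\otimes\theta\ud\sigma_d(\theta).
\end{equation}
For an operator $M$ on $\R^d$, write $[M]=\|M\|_{\mathrm{HS}}/\sqrt d$. Let $M_X$ be the mean derivative of $F$ on the base of a cell $X$. Then $[M_X]=1$ for the root, and $[M_X]\le K2^{-b}$ at level $n$. It therefore suffices to show that each cell $X$ of level $j<n$ has a child $X'$ with $[M_{X'}]\ge[M_X]-1/(2n)$.

Let $M:Y_j\to\R^{d_0}$ be the mean of $DF$ over $\Omega_j\subseteq X$, and let $M_0$ be its restriction to $\R^{d_j}$. Applying~\eqref{eq:div} to the slices of $\Omega_j$ with $z$ fixed gives $M_0=M_X+O_*(\e_j/s_j)$. By~\eqref{eq:balance} we have $M_0=\sum_iw_iMJ_iA_i^*$, whence
$$
\|M_0\|_{\mathrm{HS}}^2=\sum_iw_i\langle MJ_i,M_0A_i\rangle\le\Big(\sum_iw_i\|MJ_i\|_{\mathrm{HS}}^2\Big)^{1/2}\|M_0\|_{\mathrm{HS}}.
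$$
Taking traces in~\eqref{eq:balance} gives $\sum_iw_i=d_j/d_{j+1}$. Consequently $[MJ_i]\ge[M_0]$ for some $i$.

For $y\in\Omega_j$, let $M_y$ be the mean derivative of $v\mapsto F(y+J_iv)$ on $\{|v|\le s_{j+1}\}$. The mean of $DF$ over $\Omega_j+J_iv$ is $M+O_*(s_{j+1}/\e_j)$, so the mean of $M_y$ over $y\in\Omega_j$ is $MJ_i+O_*(s_{j+1}/\e_j)$. Hence some $y$ satisfies $[M_y]\ge[M_0]-O_*(s_{j+1}/\e_j)$. By~\eqref{eq:div}, moving $y$ to a nearest point of $\mathcal N_j$ changes $M_y$ by $O_*(s_{j+1})$. By the choice of scales, the corresponding child is as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:down}]
Let $X$ have level $j$; we may assume that $j<n$. Extend $f$ to $\R^{d_j}$ by nearest point projection, and convolve with a smooth probability density supported in the ball of radius $\e_j$. The result $f_1$ is smooth, with $\|f_1-f\|\le\lambda_j\e_j$ and $\|Df_1\|\le\lambda_j$. Provisionally put $F(x,z)=f_1(x)$ on $X$.

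We continue $F$ to the descendants so that on each cell of level $l\ge j$ it is $C^1$ and satisfies
\begin{equation}\label{eq:induct}
\nu_l(DF)\le\alpha_l:=2C_0+\frac{l-j}n\qquad\text{and}\qquad\|DF(y)-DF(y')\|\le\Lambda_l\|y-y'\|_{Y_l},
\end{equation}
where $\Lambda_l$ depends only on the tower and on $\e_0,\ldots,\e_l$. For $l=j$ this follows from~\eqref{eq:nu}.

Assume~\eqref{eq:induct} on a cell of level $l<n$, and let $g(v)=F(y+J_iv)$ be the induced function on the base of a child. If $l+1=n$, then $g$ already satisfies~\eqref{eq:induct}. Otherwise, take a smooth partition of unity $(\phi_a)$ on $\R^{d_{l+1}}$ that consists of lattice translates of one function whose support has diameter at most $\delta$. Whenever the support of $\phi_a$ meets the base, pick a point $v_a$ in the intersection. By the definition of $\nu_l$, there is $R_a:H_{l+1}\to L_1$ such that the operator $T_a(v,z)=Dg(v_a)v+R_az$ satisfies $\nu_{l+1}(T_a)\le\alpha_l+1/(2n)$. In particular, $\|R_a\|\lesssim1$. On the child, define
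$$
F(v,z)=g(v)+R(v)z,\qquad\text{where}\qquad R(v)=\sum_a\phi_a(v)R_a.
$$
The first two derivatives of $R$ are bounded in terms of $\delta$ and $d_{l+1}$, and
$$
\Big\|DF(v,z)-\sum_a\phi_a(v)T_a\Big\|\le\Lambda_l\delta+\e_{l+1}\sup\|DR\|.
$$
Choose $\delta$, and then $\e_{l+1}$, so small in terms of $\Lambda_l$ and the tower that the right side is at most $\lambda_{l+1}/(4C_0n)$. Convexity of $\nu_{l+1}$ and~\eqref{eq:nu} now give~\eqref{eq:induct} on the child. These choices do not depend on $f$.

Finally, replace $F$ on $X$ by $(1-\chi)f(x)+\chi f_1(x)$, where $\chi=\min\{1,4|z|/\e_j\}$. This function is $5$-Lipschitz, equals $f$ on the base, and is unchanged where the children are attached.
\end{proof}

\section{Proof of Theorem~\ref{thm:snow}}

Let $g_1,g_2,\ldots\in L_1$ be independent standard Gaussian variables, and define $G:\ell_2\to L_1$ by $Gv=\sum_iv_ig_i$. Let $\Delta(y)$ be the distance from $y\in L_1$ to $G\ell_2$. The retraction in the following lemma is Huber's robust estimator~\cite{Hub64}, with a threshold that depends on $y$.

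\begin{lemma}\label{lem:huber}
There is $h:L_1\to\ell_2$ with $h\circ G=\Id$ such that if $t=\|y-y'\|_1>0$, then
$$|h(y)-h(y')|\lesssim t\sqrt{\log\big(2+\Delta(y)/t\big)}.$$
\end{lemma}

\begin{proof}[Deduction of Theorem~\ref{thm:snow} from Lemma~\ref{lem:huber}]
Let $\sub\subseteq\SS$ be closed, and let $f:\sub\to\ell_2$ be $\theta$-H\"older with constant $1$. By~\cite[Lemma~12]{Nao26}, $G\circ f$ has an extension $\Gamma:\SS\to L_1$ such that for some $K\lesssim\ee(\SS;L_1)$ and all distinct $x,y\in\SS$,
$$
\|\Gamma(x)-\Gamma(y)\|_1\le Kd(x,y)^\theta a^{1-\theta},\qquad\text{where}\quad a=\frac{d(x,y)}{d(x,y)+d(\{x,y\},\sub)}.
$$
In particular, $\Delta(\Gamma(x))\le Kd(x,\sub)^\theta$. Suppose that $d(x,\sub)\le d(y,\sub)$. The bound in Lemma~\ref{lem:huber} increases with $t$, so the extension $F=h\circ\Gamma$ of $f$ satisfies
\[
|F(x)-F(y)|\lesssim Kd(x,y)^\theta a^{1-\theta}\sqrt{\log(2+1/a)}\lesssim\frac{Kd(x,y)^\theta}{\sqrt{1-\theta}}.\qedhere
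\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:huber}]
Let $G^*:L_2\to\ell_2$ be the adjoint of the isometry $G:\ell_2\to L_2$. Splitting according to whether $|Gv|\le\lambda$ gives $|G^*\xi|\le\lambda\|\xi\|_1+e^{-\lambda^2/2}\|\xi\|_\infty$ for every $\lambda>0$. Hence
\begin{equation}\label{eq:level}
\|\xi\|_1\le t\ \text{ and }\ \|\xi\|_\infty\le R\implies|G^*\xi|\lesssim t\sqrt{\log(2+R/t)}.
\end{equation}
Let $\chi_R$ be truncation to $[-R,R]$, and put $c=1/48$. If $\|\zeta\|_1\le cR$, then every $w\in\ell_2$ satisfies
\begin{equation}\label{eq:mono}
\big|G^*\big(\chi_R(\zeta+Gw)-\chi_R(\zeta)\big)\big|\ge\tfrac12\min\{|w|,cR\}.
\end{equation}
To see this, pair with $w/|w|$. As $\chi_R$ is nondecreasing, we may assume that $|w|\le cR$. The product $(\chi_R(\zeta+Gw)-\chi_R(\zeta))Gw$ is nonnegative, and it equals $(Gw)^2$ off an event of probability at most $4c$. By Cauchy--Schwarz, that event contributes at most $\sqrt{12c}\,|w|^2=|w|^2/2$ to $\E(Gw)^2$.

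On $G\ell_2$ put $h=G^{-1}$. For $y\notin G\ell_2$ put $R=R(y)=9\Delta(y)/c^2$. Let $h(y)$ minimize the continuous, convex and coercive function $v\mapsto\E\int_0^{y-Gv}\chi_R$. Then $\zeta=y-Gh(y)$ satisfies $G^*\chi_R(\zeta)=0$. Choose $v_0$ such that $\zeta_0=y-Gv_0$ has norm $\Delta(y)$. We have $|G^*\chi_R(\zeta_0)|\le\|\chi_R(\zeta_0)\|_2\le\sqrt{R\Delta(y)}=cR/3$. By~\eqref{eq:mono} applied to $\zeta_0$, we get $|h(y)-v_0|\le2cR/3$. Therefore $\|\zeta\|_1\le cR\lesssim\Delta(y)$.

Let $c'>0$ be a sufficiently small universal constant. If $t\ge c'\Delta(y)$, then
$$|h(y)-h(y')|\lesssim\|Gh(y)-Gh(y')\|_1\lesssim t+\Delta(y)+\Delta(y')\lesssim t.$$
Otherwise, put $w=h(y)-h(y')$ and $\xi=\chi_R(y-Gh(y'))-\chi_{R(y')}(y'-Gh(y'))$. Since $|R-R(y')|\lesssim t$, we have $\|\xi\|_1\lesssim t$ and $\|\xi\|_\infty\lesssim\Delta(y)$. Also $G^*\xi=G^*(\chi_R(\zeta+Gw)-\chi_R(\zeta))$. By~\eqref{eq:level} and~\eqref{eq:mono}, $\min\{|w|,cR\}\lesssim t\sqrt{\log(2+\Delta(y)/t)}$. As $c'$ is small, the minimum must equal $|w|$.
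\end{proof}

\section{Proof of Theorem~\ref{thm:const}}

Let $\mathcal V$ be a finite set with a conductance $c_{xy}>0$ on each unordered pair of distinct points, and let $\emptyset\ne\sub\subseteq\mathcal V$. For $a\in\sub$, let $p_a$ be the function that equals $\1_{\{a\}}$ on $\sub$ and is harmonic elsewhere. For distinct $a,b\in\sub$, the effective conductance $\widehat c_{ab}=\sum_{x\ne a}c_{ax}p_b(x)$ is nonnegative and symmetric.

\begin{lemma}\label{lem:energy}
Every $f:\sub\to L_1$ has an extension $F:\mathcal V\to L_1$ with
$$
\mathcal E:=\sum_{\{x,y\}\subseteq\mathcal V}c_{xy}\|F(x)-F(y)\|_1^2\le\pi\mathcal D,\qquad\text{where}\quad\mathcal D:=\sum_{\{a,b\}\subseteq\sub}\widehat c_{ab}\|f(a)-f(b)\|_1^2.
$$
\end{lemma}

The idea of applying a nonlinear profile to averages of cuts appears in~\cite{CWX26,OAI26}, and the quartic potential $Z_a^2$ below is that of~\cite{OAI26}. The constant $\pi$ comes from interpolating along edges, from an auxiliary function $\beta$, and from a Gaussian choice of profile.

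\begin{proof}[Deduction of Theorem~\ref{thm:const} from Lemma~\ref{lem:energy}]
Write $M=M_2(\SS)$ and let $\mathcal V\subseteq\SS$ be finite. We first show that
\begin{equation}\label{eq:type}
\sum_{\{a,b\}\subseteq\sub}\widehat c_{ab}\,d(a,b)^2\le M^2\sum_{\{x,y\}\subseteq\mathcal V}c_{xy}\,d(x,y)^2.
\end{equation}
Normalize so that $\sum_yc_{xy}\le1$ for all $x$. Put $m_x=\Lambda\ge1$ on $\sub$ and $m_x=1$ elsewhere. The chain with off-diagonal transition probabilities $P_{xy}=c_{xy}/m_x$ is reversible with respect to $m$. Hence $\frac1t\sum_{\{a,b\}}\Lambda (P^t)_{ab}d(a,b)^2$ is at most the right side of~\eqref{eq:type}. Conditioning on the first departure from $a$ shows that $\Lambda(P^t)_{ab}\to\sum_{s=0}^{t-1}\sum_{x\neq a}c_{ax}(Q^s)_{xb}$ as $\Lambda\to\infty$, where $Q$ is the chain absorbed on $\sub$. Since $(Q^s)_{xb}\to p_b(x)$, letting $t\to\infty$ proves~\eqref{eq:type}.

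We now use Ball's duality argument~\cite{Bal92}. Let $f:\sub\to L_1$ be $1$-Lipschitz. The arrays that dominate $(\|F(x)-F(y)\|_1^2)_{\{x,y\}}$ for some extension $F$ of $f$ form a convex set. Its closure contains $(\pi M^2d(x,y)^2)_{\{x,y\}}$. Otherwise a strictly separating functional would have nonnegative coefficients, which could be perturbed to be positive, contradicting Lemma~\ref{lem:energy} and~\eqref{eq:type}. So $f$ extends to $\mathcal V$ with constant arbitrarily close to $\sqrt\pi M$. For an arbitrary subset of $\SS$, take a weak$^*$ ultralimit in $L_1^{**}$ of such extensions to finite subsets, and compose with a contractive projection of $L_1^{**}$ onto $L_1$. This proves $\ee(\SS;L_1)\le\sqrt\pi M$.

For the lower bound, let $e_0$ and $e_i^\pm$, $i\in\mathbb N$, be orthonormal in $\ell_2$. Let $\xi_i^\pm\in L_1$ be independent $\{-1,1\}$-valued variables with $\E\xi_i^\pm=\pm1/3$. The map
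$$
a_i^\pm:=\pm\frac13e_0+\frac{4\sqrt2}9e_i^\pm\longmapsto\xi_i^\pm
$$
is isometric: on both sides the distances are $8/9$ for equal signs and $10/9$ for opposite signs. Let $F^\pm$ be the values of a $K$-Lipschitz extension at $\pm e_0/9$. Then $\|F^+-F^-\|_1\le2K/9$. Since $|a_i^\pm\mp e_0/9|=2/3$, and $\xi_i^\pm\to\pm1/3$ weak$^*$ in $L_\infty$, we have
$$
\frac{2K}3\ge\|F^\pm-\xi_i^\pm\|_1\ge1-\E[F^\pm\xi_i^\pm]\xrightarrow[i\to\infty]{}1\mp\frac13\E F^\pm.
$$
Adding these two bounds gives $4K/3\ge2-2K/27$, that is, $K\ge27/19$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Join each pair $x,y\in\mathcal V$ by a unit segment that carries $c_{xy}$ times Lebesgue measure. Integrals without limits are over this graph, and derivatives are taken along its edges. Call a function \emph{balanced} at a vertex $x$ if its outgoing derivatives there, weighted by $c_{xy}$, sum to zero. If $g$ is continuous and piecewise $C^1$, and $h'$ is absolutely continuous on each edge, then
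\begin{equation}\label{eq:parts}
\int g'h'=-\int gh''\qquad\text{provided that at each vertex either $g=0$ or $h$ is balanced.}
\end{equation}
Extend each $p_a$ affinely to the edges. Any $C^1$ function of the $p_a$ is balanced off $\sub$. Summation by parts gives $\int p_a'h'=\sum_{b\ne a}\widehat c_{ab}(h(a)-h(b))$ for every continuous and piecewise $C^1$ function $h$.

For $\emptyset\ne A\subsetneq\sub$, define $v_A=(\min_Af-\max_{\sub\setminus A}f)_+\in L_1$ and $\mu_A=\|v_A\|_1$. Sorting the values of $f$ pointwise gives the cut decomposition
$$
f(a)=\min_\sub f+\sum_A\1_A(a)v_A\qquad\text{and}\qquad\|f(a)-f(b)\|_1=\sum_A\mu_A|\1_A(a)-\1_A(b)|.
$$
Put $u_A=\sum_{a\in A}p_a$, and define
$$
V=\sum_A\mu_Au_A(1-u_A),\qquad\Gamma=\sum_A\mu_A(u_A')^2,\qquad Z_a=\sum_A\mu_A\big(u_A-\1_A(a)\big)^2.
$$
Then $\sum_ap_aZ_a=V$ and $Z_a''=2\Gamma=-V''$. Also $Z_a(b)=\|f(a)-f(b)\|_1$ for $b\in\sub$. The function $Z_a^2$ is balanced at $a$ and off $\sub$, so~\eqref{eq:parts} gives
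$$
4\int p_aZ_a\Gamma\le\int p_a(Z_a^2)''=\sum_{b\ne a}\widehat c_{ab}\|f(a)-f(b)\|_1^2.
$$
Summing over $a$, and using that $V$ vanishes on $\sub$, we obtain
\begin{equation}\label{eq:V}
\int(V')^2=2\int V\Gamma\le\mathcal D.
\end{equation}

Next we choose the profile. Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and put
$$
q(y)=\frac1{\sqrt\pi}\int_{-\infty}^y\big(\Phi(t)-\Phi(\sqrt2t)\big)\ud t.
$$
This function is positive, even and rapidly decaying, and $q''=\varphi/\sqrt\pi-2\varphi^2$. It follows that $q''+yq'-q+\varphi^2$ has zero derivative, so it vanishes identically. Integrating this identity gives $\int_\R q=\frac12\int_\R\varphi^2=1/(4\sqrt\pi)$.

Define $\psi$ on $[0,1]$ by $\psi\circ\Phi=q$ and $\psi(0)=\psi(1)=0$. Then $\psi'\circ\Phi=q'/\varphi$ tends to $0$ at $\pm\infty$, and $1+\psi''\circ\Phi=q/\varphi^2>0$. So $\psi\in C^1[0,1]$, and $\psi'$ is absolutely continuous. The function
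$$
\Theta(u)=4\sqrt\pi\int_0^u\sqrt{\psi(1+\psi'')}
$$
satisfies $\Theta(0)=0$ and $\Theta(1)=4\sqrt\pi\int_\R q=1$. Hence $F=\min_\sub f+\sum_A\Theta(u_A)v_A$ extends $f$.

Let $\ell$ equal $\|F(x)-F(y)\|_1$ on the edge that joins $x$ and $y$, so $\mathcal E=\int\ell^2$. For each $\delta>0$ there is a continuous $\beta\ge0$ that vanishes on $\sub$, is balanced off $\sub$, and satisfies
$$
-\beta''=\frac{\ell^2}{\delta+\beta}.
$$
Indeed, minimize the convex and coercive functional $\int\big(\frac12(\beta')^2-\ell^2\int_0^\beta(\delta+t_+)^{-1}\ud t\big)$ over the $W^{1,2}$ functions that vanish on $\sub$, and note that replacing $\beta$ by $|\beta|$ does not increase it. By~\eqref{eq:parts}, $\int(\beta')^2=\int\ell^2\beta/(\delta+\beta)\le\mathcal E$.

Fix $u=u_A$, and read $\psi''(u)(u')^2$ as $0$ on edges where $u$ is constant. Both $\beta$ and $\psi(u)$ vanish on $\sub$ and are balanced elsewhere. Two applications of~\eqref{eq:parts} therefore give $\int\ell^2\psi(u)/(\delta+\beta)=-\int\beta\psi''(u)(u')^2$. By the arithmetic-geometric mean inequality,
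$$
\frac1{2\sqrt\pi}\int\ell\,|(\Theta\circ u)'|\le\int\Big((\delta+\beta)\big(1+\psi''(u)\big)(u')^2+\frac{\ell^2\psi(u)}{\delta+\beta}\Big)=\int\beta(u')^2+\delta\int\big(1+\psi''(u)\big)(u')^2.
$$
The last integral is finite and does not depend on $\delta$. Summing over $A$, and using~\eqref{eq:parts} and~\eqref{eq:V}, we conclude that as $\delta\to0$,
$$
\mathcal E\le\sum_A\mu_A\int\ell\,|(\Theta\circ u_A)'|\le2\sqrt\pi\int\beta\Gamma+o(1)=\sqrt\pi\int\beta'V'+o(1)\le\sqrt{\pi\mathcal E\mathcal D}+o(1).
$$
Hence $\mathcal E\le\pi\mathcal D$.
\end{proof}

\end{document}
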